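\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\q}[1]{\left[#1\right]_q}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{$q$-deformation with $(\varphi,\Gamma)$ structure for families of curves degenerating at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

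\begin{document}
\maketitle

\begin{abstract}
R. Shirai proved that, over $\Z_p[[q-1]][[\la]]$, the canonical $q$-deformation of the de Rham cohomology of the Legendre family is given by a $q$-hypergeometric equation. We determine all families of curves over the $\la$-line whose canonical $q$-deformation is given by a $q$-difference equation with coefficients rational in $\la$. They are the families whose period map branches only at $0$, $\infty$ and roots of unity. No rigidity is required. The equation has simple poles, is valid over the whole base, and can be chosen independently of $p$. The proof rests on an explicit formula for the change of coordinate $\la\mapsto\la-1$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$. The de Rham cohomology of the Legendre family $Y^2=X(X-1)(X-\la)$ carries the Hodge filtration, the Frobenius structure studied by Dwork~\cite{Dw}, and the Gauss--Manin connection. With $\theta=\la\frac{d}{d\la}$, $\omega_1=\frac{dX}{Y}$ and $\omega_2=(1-\la)\theta\omega_1$, the connection is the hypergeometric system
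\begin{equation}\label{eq:leg}
\theta\omega_1=\frac{1}{1-\la}\,\omega_2,\qquad \theta\omega_2=\frac{\la}{4}\,\omega_1 .
\end{equation}
Scholze~\cite[\S8]{Sch} asked whether the canonical $q$-deformation of this connection is related to a $q$-hypergeometric equation.

Using a theorem of Tsuji~\cite{Ts}, Shirai~\cite{Sh} attached a canonical $q$-deformation $M(H)$ to every filtered module $H$ with connection and Frobenius whose filtration has length one. His main result~\cite[Theorem 4.2]{Sh} identifies $M(H)$ for the Legendre family, over $\Z_p[[q-1]][[\la]]$, with the $q$-hypergeometric equation of parameters $(q^{1/2},q^{1/2};q)$. Frobenius structures on $q$-hypergeometric equations were then constructed by Vargas-Montoya~\cite{VM} in order one and by Smirnov~\cite{Sm} in higher order. Garoufalidis and Wheeler~\cite{GW} built classes in their naive Habiro cohomology from $q$-hypergeometric series. They also treat other families, but there the order of the equation can go up. For a family of elliptic curves attached to the figure-eight knot they find order six instead of two.

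The $q$-connection of $M(H)$ always has the same rank as $H$. Its coefficients, however, are $p$-adic analytic functions obtained by a limit process, like those of the deformations of Andr\'e--Di Vizio~\cite{ADV} and Pulita~\cite{Pu}. Shirai's theorem says that for one family they become rational functions in a suitable basis. We ask for which families this happens.

We give a complete answer for families of curves of any genus. For a family of elliptic curves over $\overline{\Q}(\la)$ with non-constant $j$-invariant, and a prime of good reduction, it reads as follows.
\begin{quote}
\emph{The canonical $q$-deformation is given by a $q$-difference equation with coefficients rational in $\la$ if and only if every singular fibre not of type $I_0^*$ lies over $0$, $\infty$ or a root of unity.}
\end{quote}
When the condition holds, one equation with simple poles describes $M(H)$ for almost all primes, over the whole base including the supersingular locus. When it fails, no $q$-deformation with $(\varphi,\Gamma)$ structure is rational, even on a single residue disc. So the rationality in Shirai's theorem comes from the position of the singular point $\la=1$, and it extends to non-rigid equations. Rigidity is needed only to compute the coefficients, and in this way we recover his theorem.

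In \S\ref{sec:conn} and \S\ref{sec:back} we fix definitions and realize $M(H)$ as a lattice in $H[1/p][[q-1]]$. The results are stated in \S\ref{sec:main}. In \S\ref{sec:U} and \S\ref{sec:change} we show that the operator
\[
(\la-1)^j\longmapsto(\la-1)(\la-q^{-1})\cdots(\la-q^{1-j})
\]
carries the canonical $q$-deformation for the coordinate $\la-1$ to the one for $\la$. These polynomials are the classical $q$-Taylor basis. Independence of coordinates in the $q$-de Rham theory is due to Bhatt--Scholze~\cite{BS}, and Chatzistamatiou~\cite{Ch} expressed it for $q$-connections by differential operators. We need this particular operator because it controls the pole at $\la=1$. In \S\ref{sec:I} we construct the equation. In \S\ref{sec:II} we prove the converse by letting $q$ approach roots of unity, in the spirit of Di Vizio's work on curvatures~\cite{DV}. Independence of $p$ is proved in \S\ref{sec:III}, and \S\ref{sec:further} contains examples.

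\begin{rem}
The coefficients of our equations are polynomials in $\la$, but in general only power series in $q-1$. We do not know when they can be chosen algebraic in $q$. The converse is proved for filtrations of any length, whereas existence is proved for length one, which is the setting of~\cite{Sh}. In length two the statement with simple poles is false (Remark~\ref{rem:two}), and we leave open whether rationality alone persists.
\end{rem}

\textbf{Notation.}
Let $k$ be a finite field of characteristic $p$, $W=W(k)$ with Frobenius $\sigma$, and $K=W[1/p]$. Put $\mu=q-1$, $R=W[[\mu]]$, $\mathfrak m=(p,\mu)$ and $Q=\Frac R$. We write $\q{a}=(q^a-1)/\mu$ and $\q{j}!=\q{1}\cdots\q{j}$, and $\Phi_m$ for the $m$-th cyclotomic polynomial in $q$. Let $\cO$ be the $p$-adic completion of $W((x))$. Brackets $\langle\ \rangle$ denote $p$-adic or $\mathfrak m$-adic completion.

\section{\texorpdfstring{$q$}{q}-connections}\label{sec:conn}

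We use the following rings $A$, each with a coordinate $t$. Here $y^d=x$ with $p\nmid d$, and $d=1$ is allowed.
\begin{enumerate}[(a)]
\item $A=W\langle\la,1/f\rangle$ with $f\in W[\la]$ non-zero modulo $p$, and $t=\la$.
\item $A=W[[y]]$ or $\cO[y]$, and $t=x$.
\item $A=W[[x]]$ or $\cO[y]$, and $t=c(1+x)$ with $c\in W^\times$.
\end{enumerate}
Let $\varphi_t$ be the continuous $\sigma$-semilinear lift of Frobenius on $A[[\mu]]$ with $t\mapsto t^p$ and $q\mapsto q^p$. Put $\theta_t=t\frac{d}{dt}$, and let $\gamma_t=q^{\theta_t}$ be the automorphism $t\mapsto qt$. We omit the subscript when the coordinate is clear. The operators $\binom{\theta_t}{i}$ preserve $A$, and
\begin{equation}\label{eq:taylor}
\gamma_t^m=\sum_{i\ge0}(q^m-1)^i\binom{\theta_t}{i}.
\end{equation}
A $q$-connection on a finite free $A[[\mu]]$-module is the same as a semilinear automorphism $\gamma$ with $\gamma\equiv1\bmod\mu$. The two are related by $\nabla_q=\frac{\gamma-1}{\mu}\,d\log t$.

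\begin{defi}
Let the coordinate be $\la$. A module $M$ with $q$-connection is \emph{rational} if $M\otimes\Frac(A[[\mu]])$ has a basis in which the matrix of $\gamma$ has entries in $Q(\la)$.
\end{defi}

\section{Background}\label{sec:back}

We recall the categories of~\cite[\S3]{Sh} in terms of bases. An object of $\MIC_{[0,a]}(A)$ is a free $A$-module $H$ with a filtration, a semilinear map $\varphi$, and a connection $\theta$ over $\theta_t$, such that $\theta\Fil^i\subset\Fil^{i-1}$ and $\theta\varphi=p\varphi\theta$. It must have an \emph{adapted basis} $e_1,\dots,e_n$: for some integers $r_\nu\in[0,a]$, the $e_\nu$ with $r_\nu\geq i$ span $\Fil^i$, and the $p^{-r_\nu}\varphi(e_\nu)$ form a basis.

An object of $\MF_{[0,a]}(A[[\mu]])$ is a free module $M$ with a filtration, a semilinear map $\varphi$, and a $q$-connection $\gamma$ which preserves the filtration and commutes with $\varphi$. It must have a basis $e_\nu$ such that the $\mu^{\max(i-r_\nu,0)}e_\nu$ span $\Fil^i$ and the $\q{p}^{-r_\nu}\varphi(e_\nu)$ form a basis. This category is written $\MF^{\q{p},q-1}_{[0,a]}(A[[\mu]],\varphi,\Gamma)$ in~\cite{Sh}.

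For $H\in\MIC_{[0,1]}(A)$, the \emph{canonical $q$-deformation} is the object of $\MF_{[0,1]}(A[[\mu]])$ whose reduction modulo $\mu^2$ is $H[\mu]/\mu^2$ with $\gamma=1+\mu\theta$. We need a concrete form of it. The method is the usual one for Wach modules (compare~\cite{Ts,Ab}). Put
\[
\cH=H[1/p][[\mu]],
\]
with the commuting operators $\varphi$ and $\gamma=\exp(\log q\cdot\theta)$.

\begin{prop}\label{prop:can}
There is a unique $A[[\mu]]$-submodule $M=M_t(H)$ of $\cH$ with the following properties.
\begin{enumerate}[(i)]
\item $M$ is spanned by a basis of $\cH$ over $A[1/p][[\mu]]$, and its image in $\cH/\mu^2$ is $H[\mu]/\mu^2$.
\item $\varphi(M)\subset M$ and $\varphi(\Fil^1M)\subset\q{p}M$, where $\Fil^1M$ is the preimage of $\Fil^1H$.
\end{enumerate}
It is stable under $\gamma$ and is the canonical $q$-deformation of $H$. It agrees with $H[[\mu]]$ modulo $\mu^{p-1}$.
\end{prop}

\begin{proof}
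Let $\mathbf e$ be an adapted basis and put $\Delta(u)=\operatorname{diag}(u^{r_\nu})$. Then $\varphi(\mathbf e)=\mathbf eF$ with $F=P\Delta(p)$ and $P\in GL_n(A)$.

Let $F_1,F_2\in M_n(A[[\mu]])$ be congruent to $F$ modulo $\mu^2$. The equation
\begin{equation}\label{eq:Z}
Z=F_1\varphi(Z)F_2^{-1},\qquad Z\in1+\mu^2M_n(A[1/p][[\mu]]),
\end{equation}
has a unique solution. Indeed, the coefficient of $\mu^j$ is found by inverting $X\mapsto X-p^jF\varphi(X)F^{-1}$, which is possible for $j\ge2$. If $F_1F_2^{-1}$ and $\q{p}F_2^{-1}$ have entries in $A[[\mu]]$, then so has $Z$. For with $Z=1+\mu^2X$ the equation becomes
\[
X=\mu^{-2}(F_1F_2^{-1}-1)+\q{p}\,F_1\varphi(X)\bigl(\q{p}F_2^{-1}\bigr),
\]
and iteration converges $\mathfrak m$-adically.

Put $\tilde p=q^{(1-p)/2}\q{p}$, so that $\tilde p\equiv p\bmod\mu^2$. Let $Y$ solve~\eqref{eq:Z} for $F_1=F$ and $F_2=P\Delta(\tilde p)$. In the basis $\mathbf eY$ the matrix of $\varphi$ is $F_2$, so its span $M$ satisfies (i) and (ii). Any other such module has a basis $\mathbf eY'$ with $Y'\equiv1\bmod\mu^2$, in which $\varphi$ has a matrix $P'\Delta(\tilde p)$ with $P'$ integral. Then $Y'^{-1}Y$ solves~\eqref{eq:Z} for $F_1=P'\Delta(\tilde p)$, so it is integral. This proves uniqueness.

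The module $\gamma(M)$ also satisfies (i) and (ii), so it equals $M$. By (i), $M$ is the canonical $q$-deformation. Finally, $\tilde p/p$ is a unit of $R/\mu^{p-1}$. Hence modulo $\mu^{p-1}$ the matrix $F$ has the form $P'\Delta(\tilde p)$, and $Y$ is integral modulo $\mu^{p-1}$.
\end{proof}

By uniqueness, $M_t(H)$ is compatible with automorphisms and with base change between our rings.

Over $\cO[y]$ one passes between the coordinates $x$ and $t=c(1+x)$ by the usual change of Frobenius lift~\cite[Theorem 2.3]{Fa}:
\begin{equation}\label{eq:frob}
\varphi_t=\sum_{j\ge0}\frac{(\varphi_t(x)-x^p)^j}{j!}\,\varphi_x\circ D^j,\qquad D=\nabla_{d/dx}.
\end{equation}
This identifies the two categories $\MIC_{[0,1]}$. It also applies over $W[[x]]$ to objects stable under $D$.

We now describe the singularities that we allow. Let $\Sigma\subset W^\times$ be a finite set whose elements are distinct modulo $p$, and put
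\[
g=\prod_{s\in\Sigma}(\la-s),\qquad A_\Sigma=W\left\langle\la,\frac1{\la g}\right\rangle .
\]
The local parameter $x$ is $\la/s-1$ at $s\in\Sigma$, is $\la$ at $0$, and is $1/\la$ at $\infty$. Each of these points $s$ gives a map $A_\Sigma\to\cO$, and we put $H_s=H\otimes\cO$.

\begin{defi}
An object $H$ of $\MIC_{[0,1]}(A_\Sigma)$ is \emph{tame} if it is equipped with the following data at each $s\in\Sigma\cup\{0,\infty\}$: an integer $d$ prime to $p$ such that $W$ contains the $d$-th roots of unity, and an object $\tilde H_s$ of $\MIC_{[0,1]}(W[[y]])$ with $\tilde H_s\otimes\cO[y]=H_s\otimes\cO[y]$, stable under $G=\operatorname{Gal}(\cO[y]/\cO)$.
\end{defi}

Put $H_s^+=\tilde H_s^G$. Formal gluing~\cite{BL} and Grothendieck's existence theorem turn $H$ and the $H_s^+$ into a filtered vector bundle $\overline H$ on $\PP^1_W$ with a logarithmic connection. The relation $\theta\varphi=p\varphi\theta$ forces $\theta_x$ to be nilpotent on $\tilde H_s/y$. So the eigenvalues $\alpha_{s,1},\dots,\alpha_{s,n}$ of $\theta_x$ on $H_s^+/x$ lie in $\frac1d\Z\cap[0,1)$.

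Families of curves give tame objects. The first logarithmic de Rham cohomology of a proper semistable curve over $W[[y]]$, smooth over $W((y))$, is an object of $\MIC_{[0,1]}(W[[y]])$ by~\cite[Theorem 6.2]{Fa}. It is the unique extension of $H^1_{\mathrm{dR}}$ from $W((y))$ with nilpotent residue. Hence $H^1_{\mathrm{dR}}$ of a smooth proper curve over $W[\la,1/\la g]$ is tame if the curve acquires such a model at every $s$.

Finally, let $\cE$ be a filtered module with connection over $C((x))$, where $C$ is a field of characteristic zero containing the $d$-th roots of unity. Assume that $\cE$ is quasi-unipotent: the space $\mathcal V$ of elements of $\cE\otimes C((y))$ killed by a power of $\theta_x$ satisfies $\mathcal V\otimes_CC((y))=\cE\otimes C((y))$. Let $N$ and $T_\tau$ $(\tau\in G)$ be the $C((y))$-linear extensions of $\theta_x|_{\mathcal V}$ and $\tau|_{\mathcal V}$. These \emph{monodromy operators} descend to horizontal endomorphisms of $\cE$. They are functorial, and compatible with tensor operations and with changes of the local parameter.

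\begin{defi}
A quasi-unipotent singular point is \emph{essential} if some monodromy operator does not preserve the filtration. For tame $H$ we apply this to $H_s^+\otimes K((x))$.
\end{defi}

Over $\mathbb C$, a point is essential exactly when the period map is multivalued around it.

\section{Main theorems}\label{sec:main}

\begin{theo}\label{Main1}
Let $H\in\MIC_{[0,1]}(A_\Sigma)$ be tame of rank $n$. Assume that every essential point in $\Sigma$ is a root of unity. Then there is a vector bundle $V$ on $\PP^1_R$ with a $q$-connection $\nabla_q\colon V\to V(\Sigma)\,d\log\la$ satisfying the following conditions.
\begin{enumerate}[(i)]
\item $V/\mu V=\overline H$, and $V\otimes A_\Sigma[[\mu]]$ is the canonical $q$-deformation $M_\la(H)$. If $d=1$ at $0$, then also $V\otimes R[[\la]]=M_\la(\tilde H_0)$.
\item $V$ is free over $R[\la]$. In any basis the matrix of $\gamma$ is
\begin{equation}\label{eq:shape}
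1+(q-1)\frac{B(\la)}{g(\la)},\qquad B\in M_n(R[\la]).
\end{equation}
\item The eigenvalues of $\gamma$ on the fibres at $0$ and $\infty$ are the $q^{\alpha_{0,i}}$ and the $q^{-\alpha_{\infty,i}}$. The determinant of~\eqref{eq:shape} is
\[
\prod_{i=1}^n\Bigl(q^{\alpha_{0,i}}\prod_{s\in\Sigma}\frac{q^{\alpha_{s,i}}\la-s}{\la-s}\Bigr).
\]
\end{enumerate}
In particular, the equation~\eqref{eq:shape} has a Frobenius structure over $R\langle\la,1/\la g\rangle$.
\end{theo}

The converse holds for filtrations of any length and for any deformation, canonical or not.

\begin{theo}\label{Main2}
Let $\cE$ be a filtered module with connection over $K(\la)$. Let $c\in W^\times\cup\{0\}$, $z=\la-c$ and $a\geq0$. Let $M\in\MF_{[0,a]}(R[[z]])$, for the coordinate $\la$. Assume that $M/\mu M$ and $\cE$ are isomorphic over $\Frac W[[z]]$ as filtered modules with connection. If $M$ is rational, then every essential point $s\in\overline K^\times$ of $\cE$ is a root of unity.
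\end{theo}

Taking for $\cE$ the generic fibre of $\overline H$, we see that the hypothesis of Theorem~\ref{Main1} is necessary. Here we enlarge $k$, if needed, to find $c$ with $cg(c)\in W^\times$.

Now let $\mathcal C$ be a smooth proper family of curves, with possibly disconnected fibres, over a dense open subset of $\mathbb G_m$ over $\overline\Q$. By semistable reduction and spreading out, it is defined over $O[\la,1/\la g]$ for a ring $O$ of the following kind. The ring $O$ is obtained from the integers of a number field by inverting an even multiple of the discriminant, and it is principal. The roots of $g$ and their differences are units of $O$. At each $s$ the family acquires a semistable model over $O[[y]]$, where $O$ contains $1/d$ and the $d$-th roots of unity. Each maximal ideal $\mathfrak p$ of $O$ then gives a tame object $H_{\mathfrak p}$ from $H^1_{\mathrm{dR}}(\mathcal C)$.

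\begin{theo}\label{Main3}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item Every essential point of $H^1_{\mathrm{dR}}(\mathcal C)$ other than $0$ and $\infty$ is a root of unity.
\item There is one matrix $B\in M_n(O[[q-1]][\la])$ such that, for every $\mathfrak p$, the canonical $q$-deformation of $H_{\mathfrak p}$ has a basis in which $\gamma$ is given by~\eqref{eq:shape}.
\item The canonical $q$-deformation of $H_{\mathfrak p}$ is rational for some $\mathfrak p$.
\end{enumerate}
\end{theo}

\section{\texorpdfstring{$q$}{q}-analogue of a translation and a formal congruence}\label{sec:U}

In this section and the next, $t=1+x$. Define an $R$-linear automorphism $U$ of $R[x]$ by
\[
U(x^j)=\prod_{i=0}^{j-1}(t-q^{-i})=x^j\prod_{i=0}^{j-1}\Bigl(1+\frac{1-q^{-i}}{x}\Bigr).
\]

\begin{lemm}\label{lem:U}
The operator $U$ lies in $1+\frac\mu2xD^2+\mu^2\,\Q[x,D][[\mu]]$, and in this ring
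\begin{equation}\label{eq:U}
t\,U=U\,(x+\gamma_x^{-1}),\qquad x\gamma_t\,U=U\,x\gamma_x .
\end{equation}
\end{lemm}

\begin{proof}
Expand the last product in the definition. The coefficient of $\mu^lx^{-i}$ is a polynomial in $j$, and it vanishes for $i>l$. So each $\mu$-coefficient of $U$ lies in $\Q[x^{-1},\theta_x]$. As it preserves $\Q[x]$, it lies in $\Q[x,D]$. The coefficient of $\mu$ sends $x^j$ to $\binom j2x^{j-1}$. The relations can be checked on $x^j$, where they read
\[
tU(x^j)=U(x^{j+1})+q^{-j}U(x^j),\qquad (t-1)\prod_{i<j}(qt-q^{-i})=q^jU(x^{j+1}).\qedhere
\]
\end{proof}

Put $\varphi'=U^{-1}\varphi_tU$ and $\partial=\frac{1}{\mu x}(\gamma_x-1)$. The operator $\partial^{[j]}=\partial^j/\q{j}!$ sends $x^l$ to $\binom lj_qx^{l-j}$. By triangularity, there are unique $c_j\in R[x]$ such that, on $R[x]$,
\begin{equation}\label{eq:expand}
\varphi'=\sum_{j\ge0}c_j\,\varphi_x\circ\partial^{[j]}.
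\end{equation}
We have $c_0=1$. Define the valuation $w(\sum a_{il}\mu^ix^l)=\min(v_p(a_{il})+2i)$. It satisfies $w(\q{j})=w(\varphi(\q{j}))=v_p(j)$.

\begin{prop}\label{prop:cong}
\begin{enumerate}[(i)]
\item If $j\ge p^r$, then $c_j\equiv0\bmod\q{p^{r+1}}$.
\item $w(c_j)\ge j$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $m\geq1$ be a power of $p$. Modulo $\Phi_m$, a product of $m$ consecutive factors $t-q^{-i}$ equals $t^m-1$. Hence $U(x^mf)\equiv(t^m-1)U(f)\bmod\Phi_m$. We use this for $m$ and for $pm$. Since $\Phi_{pm}$ divides $\varphi(\Phi_m)$, we get
\[
\varphi'(x^mf)\equiv x^{pm}\varphi'(f)\mod\Phi_{pm}.
\]
For $j<m$, the operator $\partial^{[j]}$ commutes with $x^m$ modulo $\Phi_m$. So the sum of the terms $j<m$ of~\eqref{eq:expand} satisfies the same congruence. This sum agrees with $\varphi'$ on $1,x,\dots,x^{m-1}$, hence on all of $R[x]$ modulo $\Phi_{pm}$. By triangularity, $\Phi_{pm}$ divides $c_j$ for $j\ge m$. Now take $m=1,p,\dots,p^r$.

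(ii) Put $\eta=\gamma_x^{-1}-1$. Consider composites of $x$, $\eta$, elements of $R$, and exactly one factor $\varphi'$. Give $p$ and $\eta$ weight $1$, give $\mu$ weight $2$, and give the other factors weight $0$. Let $\mathcal B_j$ be the additive span of the composites of weight at least $j$. The operator $\eta$ is divisible by $\mu$, and $\varphi'$ does not decrease $w$. So $w(Z(1))\ge j$ for $Z\in\mathcal B_j$.

By~\eqref{eq:U}, we have $\varphi'\circ(1+x+\eta)=(1+x+\eta)^p\circ\varphi'$. Therefore
\[
\varphi'x-x^p\varphi'=\bigl((1+x+\eta)^p-1-x^p\bigr)\varphi'-\varphi'\eta\in\mathcal B_1 .
\]
Moreover, $\eta x-x\eta=(q^{-1}-1)x(1+\eta)$ has weight at least $2$. It follows that each map $\delta_i(Z)=Zx-q^{pi}x^pZ$ sends $\mathcal B_j$ into $\mathcal B_{j+1}$. Applying $q$-binomial inversion to~\eqref{eq:expand}, and then the $q$-binomial theorem, we find
\[
c_j=\sum_{l=0}^j(-1)^lq^{p\binom l2}\binom jl_{q^p}x^{pl}\varphi'(x^{j-l})=(\delta_{j-1}\cdots\delta_0\varphi')(1).
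\]
This proves (ii).
\end{proof}

\section{Change of coordinate}\label{sec:change}

Let $H\in\MIC_{[0,1]}(\cO)$. By Lemma~\ref{lem:U}, the operator $U$ acts on $\cH$ through the connection, and~\eqref{eq:U} holds there.

\begin{theo}\label{theo:change}
We have $U(M_x(H))=M_{1+x}(H)$.
\end{theo}

We first prove two lemmas. The first one uses that the filtration has length one.

\begin{lemm}\label{lem:div}
Let $M=M_x(H)$. If $j<p^{r+1}$, then $\q{p^r}\partial^{[j]}M\subset M$.
\end{lemm}

\begin{proof}
Let $m=p^i$ with $1\le i\le r$, and let $M_i$ be the $\cO[[\mu]]$-span of $\varphi^i(M)$. It is free and stable under $\partial$. From $\q{p}M\subset M_1$ we get $\q{m}M\subset M_i$ by induction.

The operator $\gamma$ fixes $\varphi^i(M)$ modulo $(q^m-1)M_i$. Together with~\eqref{eq:taylor}, this shows $\gamma^m=1$ on $M_i/\Phi_m$. On this quotient
\[
q^{\binom m2}(\mu x)^m\partial^m=\prod_{l=0}^{m-1}(\gamma-q^l)=\gamma^m-1=0 .
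\]
Thus $\partial^mM_i\subset\Phi_mM_i$, and so $\q{m}\partial^jM\subset\Phi_m^{\lfloor j/m\rfloor}M$. The $\Phi_m$ are distinct primes of the factorial ring $\cO[[\mu]]$, and $\Phi_m$ divides $\q{m}$ exactly once. Up to a unit, $\q{j}!=\prod_m\Phi_m^{\lfloor j/m\rfloor}$ and $\q{p^r}=\prod_m\Phi_m$, where $m=p,\dots,p^r$. The lemma follows.
\end{proof}

\begin{lemm}\label{lem:module}
Let $A'$ be $W[[x]]$ or $\cO$. Let $L$ be the $A'[[\mu]]$-span of a basis $\mathbf b$ of $\cH$, and assume $\gamma_xL=L$. Then $U(L)$ is the $A'[[\mu]]$-span of $U(\mathbf b)$.
\end{lemm}

\begin{proof}
The set $U(L)$ is $\mu$-adically closed and $U\equiv1\bmod\mu$. So it suffices to show that $U(L)$ is stable under $A'$ modulo each $\mu^l$. It is stable under $x$ by~\eqref{eq:U}.

Modulo $\mu^l$, the operator $U$ is an invertible differential operator of finite order, so $U(L)$ is $p$-adically closed. All derivatives of $f\in\varphi_x^j(A')$ are divisible by $p^j$. Hence $fU(v)-U(fv)$ tends to $0$ as $j\to\infty$, uniformly in such $f$ and in $v\in L$. Since $A'=\bigoplus_{i<p^j}x^i\varphi_x^j(A')$ for every $j$, the claim follows.
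\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:change}]
We first show that~\eqref{eq:expand} holds on $\cH$. Limits are taken $p$-adically modulo each power of $\mu$. Both sides can be written in the form
\[
\sum_{j\geq0} b_j\,\varphi_x\circ D^j,\qquad b_j\in K\langle x\rangle[[\mu]],\quad b_j\to0,
\]
with coefficients independent of $H$. For the left side, this follows from~\eqref{eq:frob}, Lemma~\ref{lem:U} and the rule $D\varphi_x=px^{p-1}\varphi_xD$. For the right side, the coefficients of $\partial=\sum_{i\ge1}(\mu x)^{i-1}D^i/i!$, and so those of its powers, satisfy $w\ge0$. Meanwhile $w(c_j/\varphi(\q{j}!))\ge j-v_p(j!)$ tends to infinity. The $b_j$ are determined by the values on $1,x,x^2,\dots$ in the case $H=\cO$. There the two sides agree, so they agree for all $H$.

Let $M=M_x(H)$ and $v\in M$. With $r=\lfloor\log_pj\rfloor$ and $\q{p^{r+1}}=\q{p}\varphi(\q{p^r})$, we obtain
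\[
\varphi'(v)=\varphi_x(v)+\q{p}\sum_{j\ge1}\frac{c_j}{\q{p^{r+1}}}\,\varphi_x\bigl(\q{p^r}\partial^{[j]}v\bigr).
\]
By Proposition~\ref{prop:cong}, the quotients $c_j/\q{p^{r+1}}$ lie in $R[x]$ and satisfy $w\ge j-r-1$, so they tend to $0$ $\mathfrak m$-adically. By Lemma~\ref{lem:div}, the sum converges in $M$. Hence $\varphi'(M)\subset M$ and $\varphi'(\Fil^1M)\subset\q{p}M$.

This is condition (ii) of Proposition~\ref{prop:can} for $U(M)$ and $\varphi_t$. Condition (i) follows from Lemma~\ref{lem:module}, because $1+\frac\mu2xD^2$ is an automorphism of $H[\mu]/\mu^2$. Uniqueness gives $U(M)=M_t(H)$.
\end{proof}

\section{Proof of the main theorems I}\label{sec:I}

We prove Theorem~\ref{Main1}. Fix $s\in\Sigma\cup\{0,\infty\}$.

\begin{lemm}\label{lem:L}
The $R[[x]]$-module $L=M_x(\tilde H_s)^G$ is spanned by a basis of $M_x(H_s)$. It satisfies $L/\mu L=H_s^+$ and $\gamma_xL=L$. The eigenvalues of $\gamma_x$ on $L/xL$ are the $q^{\alpha_{s,i}}$.
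\end{lemm}

\begin{proof}
Put $\tilde M=M_x(\tilde H_s)$. It is stable under $G$, and it agrees with $M_x(H_s)$ after base change to $\cO[y][[\mu]]$. Since $p\nmid d$, taking invariants commutes with base change. This gives all claims except the last.

On $\tilde M/y$, the operator $\gamma_x$ is $R$-linear and commutes with $\varphi$, whose matrix is invertible over $Q$. So its characteristic polynomial has coefficients in $R^{\varphi=1}=\Z_p$. Putting $q=1$ shows that $\gamma_x$ is unipotent there. Now $L/xL$ has a filtration with quotients $(y^j\tilde M/y^{j+1}\tilde M)^G$ for $0\le j<d$. On the $j$-th quotient the only eigenvalue of $\gamma_x$ is $q^{j/d}$, and modulo $\mu$ the only eigenvalue of $\theta_x$ is $j/d$.
\end{proof}

\begin{lemm}\label{lem:iness}
Assume that $s$ is not essential. Then the $T_\tau$ preserve $\tilde H_s$. Moreover $\tilde H_s=H'\otimes W[[y]]$ for an object $H'$ of $\MIC_{[0,1]}(W[[x]])$ which is stable under $G$ and $D$, and on which $\tau=T_\tau$.
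\end{lemm}

\begin{proof}
The space $\mathcal V$ lies in $\tilde H_s\otimes K[[y]]$, is stable under $\varphi_x$, and maps isomorphically to the fibre at $y=0$. Let $F$ be the matrix of $\varphi_x$ in an adapted basis, and put $\mathcal F(X)=F\varphi_x(X)F^{-1}$. The matrices of the monodromy operators satisfy $N=p\mathcal F(N)$ and $T_\tau=\mathcal F(T_\tau)$.

If $X$ is integral and preserves the filtration, then $\mathcal F(X)$ is integral. At $y=0$, the first equation therefore forces $N(0)=0$, and so $N=0$. The matrix $T_\tau(0)$ is integral. By the second equation, integrality of $T_\tau$ modulo $y^j$ implies integrality modulo $y^{pj}$. Hence $T_\tau$ is integral.

The operators $T_\tau^{-1}\tau$ define a semilinear action of $G$ on $\tilde H_s$ which respects all structures and is trivial modulo $y$. Averaging an adapted basis gives an invariant adapted basis. Its $W[[x]]$-span $H'$ is the module of invariants. Since $N=0$, we have $\theta_xH'\subset H'\cap y\tilde H_s=xH'$.
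\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
For each $s$ we construct an $R[[x]]$-module $\Lambda_s$, spanned by a basis of $M_\la(H_s)$, with $\Lambda_s/\mu=H_s^+$. For $s\in\Sigma$ we put $t=\la/s=1+x$, so that $\gamma=\gamma_t$, and we require
\begin{equation}\label{eq:local}
x\gamma(\Lambda_s)\subset\Lambda_s,\qquad \det(x\gamma)\in R[[x]]^\times\cdot\prod_i(t-q^{-\alpha_{s,i}}).
\end{equation}

\emph{Case 1: $s=0$ or $\infty$.} Here $\varphi_\la=\varphi_x$ and $\gamma=\gamma_x^{\pm1}$. We take $\Lambda_s=L$, which is stable under $\gamma$.

\emph{Case 2: $s$ is a root of unity.} Then $\sigma(s)=s^p$, so $\varphi_\la=\varphi_t$. We take $\Lambda_s=U(L)$. By Theorem~\ref{theo:change} and Lemma~\ref{lem:module}, it is spanned by a basis of $M_\la(H_s)$. By~\eqref{eq:U}, we have $x\gamma(\Lambda_s)=U(xL)$, and $t$ acts on $\Lambda_s/x\gamma(\Lambda_s)\cong L/xL$ as $\gamma_x^{-1}$. So $\det(x\gamma)$ and $\det(t-\gamma_x^{-1}\mid L/xL)$ generate the same Fitting ideal. Lemma~\ref{lem:L} now gives~\eqref{eq:local}.

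\emph{Case 3: $s\in\Sigma$ is not a root of unity.} Then $s$ is not essential. Let $H'$ be as in Lemma~\ref{lem:iness}. As it is stable under $D$, we can form the free $R[[x]]$-module $M'=M_\la(H')$. Decompose it under $G$ as $\bigoplus_{0\le j<d}M'_j$, where $y^jM'_j$ is invariant. Each $M_j'$ is stable under $\gamma$. The module $\bigoplus_jy^jM'_j$ is spanned by a basis of $M_\la(H_s)$ and reduces to $H_s^+$.

Put $u_j=U(y^j)$. The polynomials in the proof of Lemma~\ref{lem:U} are integer-valued, so they take values in $\Z_p$ at $j/d$. Hence $u_j/y^j\in1+\mu\Z_p[x^{-1}][[\mu]]$. By~\eqref{eq:U},
\[
x\gamma(u_j)=(q^{j/d}t-1)\,u_j .
\]
Thus $\Lambda_s=\bigoplus_ju_jM'_j$ satisfies~\eqref{eq:local}.

For each $l$, glue $M_\la(H)/\mathfrak m^l$ and the $\Lambda_s/\mathfrak m^l$ to a vector bundle on $\PP^1_{R/\mathfrak m^l}$ by~\cite{BL}. By Grothendieck's existence theorem, these come from a vector bundle $V$ on $\PP^1_R$, and $\gamma$ comes from a morphism $\gamma^*V\to V(\Sigma)$. Modulo $\mu$ this morphism is the inclusion, so it defines $\nabla_q$. This proves (i).

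A vector bundle on the affine line over a ring which extends to the projective line is pulled back from the ring~\cite{Qu}. This proves (ii).

The eigenvalues in (iii) are given by Lemma~\ref{lem:L}. By~\eqref{eq:local}, the determinant of $\gamma^*V\to V(\Sigma)$ has the divisor $\sum_{s,i}(sq^{-\alpha_{s,i}})$ near every closed point of $\PP^1_R$, hence everywhere. This gives the determinant of~\eqref{eq:shape} up to a factor in $R^\times$, which we read off at $\la=0$.
\end{proof}

\section{Proof of the main theorems II}\label{sec:II}

We prove Theorem~\ref{Main2}. Let $\mathbf b$ be a basis in which $\gamma$ has a matrix $J\in GL_n(Q(\la))$. Choose $0\neq f(q,\la)\in R[\la]$ such that $fJ$ and $fJ^{-1}$ have entries in $R[\la]$. Put $C=\overline K$. Let $m=p^r$, where $r$ is a large multiple of $[k:\mathbb F_p]$, and let $\zeta\in C$ have order $m$. A non-zero element of $R$ has finitely many zeros, so $f(\zeta,\la)\ne0$.

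\begin{prop}\label{prop:root}
For every essential point $s\in C^\times$ of $\cE$, some $m$-th root of $s$ is a zero of $f(\zeta,\la)$.
\end{prop}

\begin{proof}
Assume the contrary. Then an $m$-th root $\xi$ of $s$ is a point of the spectrum of
\[
\mathcal A=C\Bigl[\la,\ \la^{-1},\ \prod_{i<m}f(\zeta,\zeta^i\la)^{-1}\Bigr].
\]
We show that the monodromy operators at $s$ preserve the filtration. It suffices to treat the last non-zero step. Indeed, a step of rank $j$ is preserved if its determinant is, and this determinant is the last non-zero step of $\bigwedge^j\cE$. The argument below applies to $\bigwedge^jM$ with the same ring $\mathcal A$. We may take $a=\max r_\nu$.

\emph{Step 1: the Frobenius structure near $q=\zeta$.} Substitute $q=\zeta e^{h/m}$. This maps $R[[z]]$ to $\mathcal D=C((z))[[h]]$, and by~\eqref{eq:taylor} it turns $\gamma^m$ into $e^{h\theta}$. Put $\cM=M\otimes\mathcal D$. For large $r$, $\mathbf b$ is a basis of $\cM$.

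Let $\cN\subset\cM$ be the span of the $\varepsilon_\nu=\varphi^r(e_\nu)$. We have
\[
\varepsilon_\nu=\Phi_m^{r_\nu}\varphi^{r-1}\bigl(\q{p}^{-r_\nu}\varphi(e_\nu)\bigr),
\]
and the matrix of $\varphi^{r-1}$ is invertible once $\q{p^{r-1}}$ is. So the $h^{-r_\nu}\varepsilon_\nu$ form a basis of $\cM$, and $\cN\subset\cM\subset h^{-a}\cN$.

Write $\gamma(\mathbf e)=\mathbf e(1+\mu B)$, and let $B_0=B\bmod\mu$ be the connection matrix of $M/\mu M$. Then $\gamma(\boldsymbol\varepsilon)=\boldsymbol\varepsilon(1+(q^m-1)\varphi^r(B))$, and therefore
\[
\gamma^m(\boldsymbol\varepsilon)\equiv\boldsymbol\varepsilon\bigl(1+hm\,\varphi^r(B_0)\bigr)\mod h^2\cN .
\]
Thus $\nabla=h^{-1}\log\gamma^m$ is a connection on $\cN$ over $\theta$. Let $\cE_1$ be the pull-back of $\cE\otimes C(\la)$ by $\la\mapsto\la^m$. Since $\sigma^r=1$, the last formula identifies $h^{-a}\cN/h^{1-a}\cN$ with $\cE_1\otimes C((z))$. The image of $\cM$ is $\Fil^a\cE_1\otimes C((z))$.

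\emph{Step 2: the rational structure near $q=\zeta$.} Let $\cM_0$ be the $\mathcal A[[h]]$-span of $\mathbf b$. It is stable under $\gamma^m$. By Step 1, $(\gamma^m-1)^j\cM\subset h^{j-a}\cM$, and so the same holds for $\cM_0$. Hence $\nabla$ preserves $\cM_0[1/h]$. It then preserves
\[
\cM_1=\cM_0[1/h]\cap h^{-a}\cN,\qquad\text{where}\quad \cM_0\subset\cM_1\subset h^{-a}\cM_0 .
\]
Now $\cM_1/h\cM_1$ is a finitely generated $\mathcal A$-module with connection. So its generic fibre $\cE_2$ has no singularity at $\xi$. Let $\cE_2'\subset\cE_2$ be the subspace spanned by the image of $\cM_0$. The inclusion $\cM_1\subset h^{-a}\cN$ gives a horizontal map
\[
u_0\colon\cE_2\otimes C((z))\to\cE_1\otimes C((z))
\]
which sends $\cE_2'\otimes C((z))$ onto $\Fil^a\cE_1\otimes C((z))$.

\emph{Step 3: comparison.} In $\mathcal G=\operatorname{Hom}_{C(\la)}(\cE_2,\cE_1)$, put
\[
\mathcal I_0=\{u\mid u(\cE'_2)\subset\Fil^a\cE_1\},\qquad \mathcal I_{j+1}=\ker(\nabla\colon\mathcal I_j\to\mathcal G/\mathcal I_j).
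\]
These are kernels of $C(\la)$-linear maps, so they commute with extension to $C((z))$. They stabilize at a $\nabla$-stable subspace $\mathcal I$, and $u_0\in\mathcal I\otimes C((z))$. Hence
\[
\Fil^a\cE_1=\sum_{u\in\mathcal I}u(\cE'_2).
\]
The monodromy operators at $\xi$ preserve $\mathcal I\otimes C((\la-\xi))$. As $\cE_2$ is trivial at $\xi$, they act on $\mathcal G$ by composition with those of $\cE_1$. So they preserve $\Fil^a\cE_1$. Since $\la\mapsto\la^m$ is \'etale at $\xi$, the monodromy operators at $s$ preserve $\Fil^a\cE$. This contradicts the assumption that $s$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Let $s$ be essential, $K'=K(s)$ and $\delta=\deg_\la f$. By Proposition~\ref{prop:root}, $s$ has an $m$-th root of degree at most $\delta$ over $K'(\zeta)$. Taking norms shows that $s^{\delta!}$ is an $m$-th power in $K'(\zeta)$.

The cyclotomic character of $K'$ has open image in $\Z_p^\times$, so it takes an integer value $l>1$. The kernel of $K'^\times/K'^{\times m}\to K'(\zeta)^\times/K'(\zeta)^{\times m}$ is $H^1(\operatorname{Gal}(K'(\zeta)/K'),\langle\zeta\rangle)$. It is killed by $l-1$, because a central element acts on $\langle\zeta\rangle$ as $l$. Hence $s^{\delta!(l-1)}$ is a $p^r$-th power in $K'$ for arbitrarily large $r$. In a finite extension of $\Q_p$, only roots of unity have this property.
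\end{proof}

\section{Proof of the main theorems III}\label{sec:III}

We prove Theorem~\ref{Main3}. Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{Main2}. For the remaining implication we use an approximation lemma.

\begin{lemm}\label{lem:approx}
Let $A$ be $O[\la,1/\la g]$, $O((x))$ or $O[[x]]$. Let $P$ be a finite projective $A$-module, with $\mathfrak p$-adic completions $P_{\mathfrak p}$. For each $\mathfrak p$, let $L_{\mathfrak p}\subset P_{\mathfrak p}[1/p][[\mu]]$ be the $A_{\mathfrak p}[[\mu]]$-span of a lift of a basis of $P_{\mathfrak p}$, and assume that it agrees with $P_{\mathfrak p}[[\mu]]$ modulo $\mu^{p-1}$. Let $L^O$ be the set of elements of $(P\otimes\Q)[[\mu]]$ which lie in every $L_{\mathfrak p}$. Then $L^O$ is a finite projective $A[[\mu]]$-module with $L^O/\mu=P$.
\end{lemm}

\begin{proof}
The module $L^O$ is $\mu$-adically complete and $\mu$-torsion free, and $L^O/\mu$ injects into $P$. So it suffices to lift each $v_0\in P$. Suppose that $v_0+\dots+v_{j-1}\mu^{j-1}$ lies in every $L_{\mathfrak p}$ modulo $\mu^j$. The same condition modulo $\mu^{j+1}$ prescribes the class of $v_j$ in $P_{\mathfrak p}[1/p]/P_{\mathfrak p}$. This class is zero if $p>j+1$ and $v_0,\dots,v_{j-1}$ are integral at $\mathfrak p$, hence for almost all $\mathfrak p$. Since $(P\otimes\Q)/P=\bigoplus_{\mathfrak p}P_{\mathfrak p}[1/p]/P_{\mathfrak p}$, a suitable $v_j$ exists.
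\end{proof}

\begin{proof}[Proof that (a) implies (b)]
The modules $H$, $H_s$ and $H_s^+$ are now defined over $O[\la,1/\la g]$, $O((x))$ and $O[[x]]$. In each case of \S\ref{sec:I}, we have $\Lambda_{s,\mathfrak p}=U_s(L_{s,\mathfrak p})$. Here the $L_{s,\mathfrak p}$ satisfy the hypothesis of Lemma~\ref{lem:approx} for $P=H_s^+$, by Proposition~\ref{prop:can}. The operator $U_s\equiv1\bmod\mu$ acts on $(H_s\otimes\Q)[[\mu]]$ and does not depend on $\mathfrak p$.

Indeed, $U_s=1$ in Case 1 and $U_s=U$ in Case 2. In Case 3, we have $L_{s,\mathfrak p}=\bigoplus y^jM'_j$ and $U_s=\sum_j(u_j/y^j)\pi_j$, where the $\pi_j$ are the eigenprojectors of the $T_\tau$. They are defined over $O[[x]]$, since Lemma~\ref{lem:iness} makes them integral at every $\mathfrak p$.

Apply Lemma~\ref{lem:approx} to the $M_\la(H_{\mathfrak p})$, the $M_\la(H_{s,\mathfrak p})$ and the $L_{s,\mathfrak p}$. We obtain modules $M^O$, $M_s^O$ and $L_s^O$. Then $\Lambda_s^O=U_s(L^O_s)$ is the set of elements of $M_s^O$ lying in every $\Lambda_{s,\mathfrak p}$. So it is a finite projective $O[[x]][[\mu]]$-module lifting $H_s^+$. Both $M^O$ and $\Lambda^O_s$ give $M^O_s$ by base change, as we see modulo $\mu$. The operator $\gamma$ preserves $M^O$, $\Lambda^O_0$ and $\Lambda^O_\infty$, and $x\gamma$ preserves $\Lambda_s^O$ for $s\in\Sigma$, because this holds at every $\mathfrak p$.

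Glue modulo each $\mu^l$ and algebraize as in \S\ref{sec:I}. We get a vector bundle with $q$-connection on $\PP^1_{O[[\mu]]}$, whose base change at each $\mathfrak p$ is the bundle of Theorem~\ref{Main1}. As $O$ is principal, it is free on the affine line by~\cite{Qu}. Any basis gives the matrix $B$.
\end{proof}

\section{Further topics}\label{sec:further}

We first recover~\cite[Theorem 4.2]{Sh}, over a base which contains the supersingular locus.

\begin{cor}
For the Legendre family, the canonical $q$-deformation over $\Z_p[[q-1]]\langle\la,\frac1{1-\la}\rangle$ has a basis $v_1,v_2$ lifting $\omega_1,\omega_2$ such that
\[
\gamma v_1=v_1+\frac{\mu}{1-\la}v_2,\qquad \gamma v_2=\mu\q{\tfrac12}^2\la\,v_1+\Bigl(1+\frac{\mu^2\q{\frac12}^2\la}{1-\la}\Bigr)v_2 .
\]
This is the $q$-hypergeometric connection of~\cite[\S6]{Sh}, in the basis denoted there by $e_1',-e_2$.
\end{cor}

\begin{proof}
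We have $\Sigma=\{1\}$, with $d=1$ at $0,1$ and $d=2$ at $\infty$. By~\eqref{eq:leg}, the bundle $\overline H$ has the basis $\omega_1,\omega_2$ on the affine line, with exponents $0$. At $\infty$ it has the basis $\omega_1,\omega_2/\la$, with exponents $\frac12,\frac12$. It is thus a sum of line bundles of degrees $0$ and $-1$, so its $H^1$ vanishes and $\omega_1$ lifts to a global section $v_1$ of $V$.

Put $v_2=(1-\la)(\gamma-1)v_1/\mu$, a section of $V(\infty)$. By Nakayama's lemma, $v_1,v_2$ is a basis on the affine line and $v_1,v_2/\la$ is a basis at $\infty$. So the coefficient of $v_2$ in $\gamma v_2$ is $(b_0+b_1\la)/(1-\la)$ with $b_0,b_1\in R$. By Theorem~\ref{Main1}(iii), the traces at $0$ and $\infty$ give $1+b_0=2$ and $1-b_1/q=2q^{-1/2}$. Hence $b_0+b_1\la=1-\la+(q^{1/2}-1)^2\la$. The last coefficient follows from $\det\gamma=1$.
\end{proof}

Next we make the notion of an essential point explicit. Suppose that the last step of the filtration is a line which generates $\cE$ under $\nabla$. A monodromy operator preserving this line acts on it by a constant. Being horizontal, it is then a scalar. So a point is essential exactly when its monodromy is not scalar. For elliptic curves with non-constant $j$-invariant, this means that the fibre is singular and not of type $I_0^*$. With Theorem~\ref{Main3}, this proves the statement in the introduction.

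For example, the identity $(1+\la)^6-7\la(1+\la+\la^2)^2=(1+\la^7)/(1+\la)$ shows that
\[
Y^2=X\bigl(X-(1+\la)^6\bigr)\bigl(X-7\la(1+\la+\la^2)^2\bigr)
\]
has its eleven singular fibres over $0$, $\infty$ and roots of unity. Its Picard--Fuchs equation is not rigid, and its canonical $q$-deformation is a system~\eqref{eq:shape} of rank two.

On the other hand, consider the equations of $\sum\binom{2j}{j}^2\la^j$, of the Ap\'ery numbers for $\zeta(3)$, and of $\sum\frac{(5j)!}{j!^5}\la^j$, each with its Hodge filtration. They have essential points at $\frac1{16}$, at $17\pm12\sqrt2$ and at $5^{-5}$. By Theorem~\ref{Main2}, none of them has a rational $q$-deformation of the same order in $\MF_{[0,a]}(R[[\la]])$, for any odd $p$.

The criterion depends on the coordinate, and a good coordinate always exists.

\begin{cor}
Let $\mathcal C\to Z$ be a smooth proper family of curves over a smooth curve over $\overline\Q$. After shrinking $Z$, there is a finite \'etale map $\la\colon Z\to\PP^1\setminus\{0,1,\infty\}$ such that the composite family satisfies Theorem~\ref{Main3}(b) with $g=\la-1$.
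\end{cor}

\begin{proof}
Belyi's theorem~\cite{Be} gives such a map, and condition (a) holds since $\Sigma=\{1\}$.
\end{proof}

\begin{rem}\label{rem:two}
Theorem~\ref{Main1} does not extend as stated to filtrations of length two. Let $H$ be the Kummer extension attached to $1-\la$, with $\theta e_0=0$ and $\theta e_1=\frac{\la}{1-\la}e_0$. For $n=2,3$, suppose that $V$ is a model of $\operatorname{Sym}^{n-1}M_\la(H)$ as in the theorem. Then $V$ is a trivial bundle, $\gamma=1$ on the fibre at $0$, and $\det\gamma=1$. So $\gamma$ has the matrix $(1-e^{\mu N}\la)/(1-\la)$, where $N$ is a nilpotent Jordan block. Its fundamental solution is
\[
\exp\Bigl(\ell N+\frac\mu2\,\theta(\ell)N^2\Bigr),\qquad \ell=\sum_{j\ge1}\frac{\la^j}{\q{j}} .
\]
For $n=2$ the model exists. If it existed for $n=3$, comparison with the symmetric square would give $\mu\theta(\ell)=b_0+b_1\ell+b_2\ell^2$ with $b_i\in R[[\la]]$. Consider the poles at $q=\zeta$, of order $m=p^r>1$. The double poles give $b_2|_{q=\zeta}=0$ for all $r$, so $b_2=0$. The simple poles then give $b_1|_{q=\zeta,\,\la=0}=m(\zeta-1)$. This is impossible, because the values of a non-zero element of $R$ at these $\zeta$ have bounded valuation for large $r$.
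\end{rem}

\end{document}
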